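\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\la}{\lambda}

\title[Sturm-Hurwitz theorem for quantum graphs: a short proof]{A short proof of the Sturm-Hurwitz theorem for quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the bounds of Band and Charron on the number of zeroes of a linear combination of Schr\"odinger eigenfunctions on a metric graph. The heat equation and the analysis of its nodal lines are replaced by a single inequality between the nodal counts of a function and of its image under the operator. This inequality follows from convexity and the Kirchhoff condition, and multiple zeroes or zeroes at vertices need no separate treatment. The proof also covers Neumann boundary conditions.
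\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background}\hfill
\medskip

In 1836, Sturm showed that the $k$-th Dirichlet eigenfunction $f_k$ on an interval has $k-1$ interior zeroes \cite{Stu1}, and that the number of interior zeroes of a non-trivial combination of $f_j,\dots,f_k$ lies between $j-1$ and $k-1$ \cite{Stu2}. The second statement is often called the Sturm-Hurwitz theorem. Sturm reached it in two ways: by following the zeroes of a solution of the heat equation, and by applying powers of the operator to the combination. Liouville gave a variant of the second argument \cite{Lio}. We refer to B\'erard and Helffer \cite{BerHel} for the history and for a modern account of the iteration.

\medskip

On a quantum graph with first Betti number $\beta$, a generic $k$-th eigenfunction has at least $k-1$ and at most $k-1+\beta$ zeroes. See \cite{PokPryObe,Sch} for trees and \cite{GSW,Ber} for graphs with cycles.

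\medskip

Linear combinations on graphs were treated by Band and Charron \cite{BanCha}, who also showed that their upper bound is attained on some star graphs.\footnote{Our description of \cite{BanCha} refers to the arXiv preprint. A revised version is posted on R.~Band's web page.} Their proof takes the heat equation route. It excludes flat pieces and isolated points of the nodal set in space-time, the latter by a theorem of Angenent \cite{Ang}. It then uses the parabolic maximum principle to go through six types of events that can happen to a nodal line.

\medskip

Here we take Sturm's other route. The iteration and the passage to the limit are his. From \cite{BanCha} we keep the idea of charging $\deg(v)-2$ zeroes to a vertex $v$ whenever an exponential sum attached to $v$ vanishes. Our contribution is Lemma \ref{lem:step} and its proof, which take the place of the whole study of nodal lines. On an interval, that lemma is a form of Sturm's comparison between consecutive iterates \cite[Section 2]{BerHel}.

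\subsection{Definitions}\hfill
\medskip

The setting is that of \cite{BanCha}. All functions are real-valued.

\begin{itemize}
\item $\Gamma$ is a connected metric graph with vertex set $V$ and a finite edge set $E$. Edges have finite length, and loops and parallel edges are allowed. We set $\beta=|E|-|V|+1$.
\item For any point $x\in\Gamma$, $\deg(x)$ is the number of directions in which one can leave $x$. In particular, $\deg(x)=2$ inside an edge. The derivative of $u$ at $x$ in the outgoing direction $e$ is written $\partial_e u(x)$.
\item $V_b$ is the set of vertices of degree one (boundary vertices), and $V_i=V\setminus V_b$ is the set of inner vertices.
\item $N(u)\in\{0,1,\dots,\infty\}$ is the number of distinct zeroes of $u$ in $\Gamma\setminus V_b$.
\item The potential $W$ is continuous on each closed edge (in \cite{BanCha} it is $C^1$), and $H_W=-\frac{d^2}{dx^2}+W$.
\item A function $u$ satisfies the \emph{vertex conditions} if it is continuous on $\Gamma$, vanishes on $V_b$, and obeys the Kirchhoff condition
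\begin{equation}\label{eq:K}
\sum_e \partial_e u(x)=0
\end{equation}
at every $x\in V_i$. If $u$ is $C^1$ on the edges, then \eqref{eq:K} also holds inside the edges, and hence at \emph{every} point of $\Gamma\setminus V_b$.
\item With these conditions $H_W$ is self-adjoint, with eigenvalues $\la_1\le\la_2\le\dots$ and orthogonal eigenfunctions $f_1,f_2,\dots$ (see \cite{BerKuc}). The $f_k$ are $C^2$ on each closed edge.
\item $\Gamma$ is \emph{$W$-generic} if no eigenfunction has a zero in $V_i$.
\end{itemize}

\medskip

Genericity has two standard consequences. First, $f_k'\ne0$ at every zero of $f_k$, boundary vertices included, so that these zeroes are finite in number. Otherwise $f_k$ would vanish on a whole edge; both ends of that edge would be in $V_b$, and the edge would be all of $\Gamma$. Second, the eigenvalues are simple. Otherwise some eigenfunction would vanish at a prescribed inner vertex or, if $\Gamma$ is an interval, would have a double zero at an endpoint.

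\section{Results}

We give a new proof of the main theorem of \cite{BanCha}.

\begin{thm}[Band-Charron]\label{thm:main}
Suppose that $\Gamma$ is $W$-generic, and let $F=\sum_{j=1}^M a_jf_{k_j}$ with $k_1<\dots<k_M$ and all $a_j\neq0$. Then
\begin{equation}\label{eq:main}
k_1-1-(M-1)D\;\le\; N(F)\;\le\; k_M-1+\beta+(M-1)D\,,
\end{equation}
where $D=|V_b|+2\beta-2$.
\end{thm}

\begin{remark}
The same bounds hold if the Neumann condition is imposed at some or all of the boundary vertices, which Band and Charron expected for the Neumann case. The changes needed are listed at the end of Section \ref{sec:single}.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}

Adding a constant to $W$ does not affect the eigenfunctions, so we assume that $W>0$. All eigenvalues are then positive. For $t\in\mathbb R$, set
\begin{equation}\label{eq:Ft}
F_t=\sum_{j=1}^M a_j\la_{k_j}^{\,t}f_{k_j}\,.
\end{equation}
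Each $F_t$ satisfies the vertex conditions, $F_0=F$, and $H_WF_t=F_{t+1}$. Since the degrees of the vertices add up to $2|E|$, we also have
\begin{equation}\label{eq:D}
\sum_{v\in V_i}(\deg(v)-2)=2|E|-|V_b|-2|V_i|=D\,.
\end{equation}

\subsection{Strategy of the proof}\hfill
\medskip

We compare nodal counts at integer values of $t$ only. Section \ref{sec:step} shows that applying $H_W$ can lower the count only if the sign changes at an inner vertex. In Section \ref{sec:global} we add up these losses and let $t\to\pm\infty$, which reduces the theorem to the known bounds for one eigenfunction. Those bounds are quoted in \cite{BanCha}; to be self-contained, we reprove them in Section \ref{sec:single}.

\subsection{One application of the operator}\label{sec:step}\hfill

\begin{lemma}\label{lem:step}
Assume $W>0$. Let $u$ be $C^2$ on each closed edge and satisfy the vertex conditions, and suppose that $g=H_Wu$ is continuous on $\Gamma$. Then
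\[
N(u)\le N(g)+\sum_{v\in B}(\deg(v)-2)\,,
\]
where $B=\{v\in V_i:\ u(v)\ne0,\ u(v)g(v)\le0\}$.
\end{lemma}

\begin{proof}
We may assume that $N(g)<\infty$. Let $S$ consist of the zeroes of the product $ug$ in $\Gamma\setminus V_b$, together with the inner vertices at which $ug<0$. Put
\[
X=\{x\in S:\ g(x)\ne0\}\,,\qquad Y=\{y\in S:\ u(y)\neq0\}\,.
\]
Then $|S|=|X|+N(g)=|Y|+N(u)$. The set $Y$ is finite, since each of its points is a vertex or a zero of $g$. We will join every point of $X$ to a point of $Y$ by a path along which $|u|$ increases.

\medskip

Let $x\in X$. Replacing $(u,g)$ by $(-u,-g)$ if necessary, we have $g(x)<0\le u(x)$. By \eqref{eq:K}, there is a direction $e$ with $\partial_eu(x)\ge0$. Leave $x$ in this direction, and stop at the next point $y$ which is a vertex or a zero of $g$. Parametrize the path by arc length $s\in[0,\ell]$. Then
\[
u(0)\ge0\,,\qquad u'(0)\ge0\,,\qquad u''=Wu-g>Wu\quad\text{on }[0,\ell)\,.
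\]
It follows that $u''>0$ on $[0,\ell)$. Indeed, $u''(0)>0$, and at a first zero $s_0<\ell$ of $u''$ convexity would give $u(s_0)\ge0$, and hence $u''(s_0)>0$. Therefore
\begin{equation}\label{eq:climb}
u>0\quad\text{and}\quad u'>0\qquad\text{on }(0,\ell]\,.
\end{equation}
In particular $y\notin V_b$ and $g(y)\le0<u(y)$, so $y\in Y$.

\medskip

The interior of the path contains no vertex, and $ug<0$ there, so it does not meet $S$. Thus $x$ is the first point of $S$ that we reach when going back from $y$. In other words, $x$ is determined by $y$ and by the direction $e'$ at $y$ which points back along the path. By \eqref{eq:climb}, $u(y)\,\partial_{e'}u(y)<0$, and by \eqref{eq:K} this cannot hold for all the directions at $y$. Hence at most $\deg(y)-1$ paths end at $y$, and
\[
|X|\le\sum_{y\in Y}(\deg(y)-1)<\infty\,.
\]
We conclude that
\[
N(u)-N(g)=|X|-|Y|\le\sum_{y\in Y}(\deg(y)-2)\,.
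\]
Points inside edges contribute nothing to this sum, and $Y\cap V=B$.
\end{proof}

\subsection{Global bounds}\label{sec:global}\hfill
\medskip

We will use the following known estimate \cite{GSW,Ber}.

\begin{prop}\label{prop:single}
If $\Gamma$ is $W$-generic, then $k-1\le N(f_k)\le k-1+\beta$ for all $k$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $v\in V_i$. The function $t\mapsto F_t(v)$ is a non-trivial combination of $M$ real exponentials, so it has at most $M-1$ real zeroes. (Divide by one of the exponentials, differentiate, and use Rolle's theorem and induction on $M$.)

Apply Lemma \ref{lem:step} with $u=F_n$ and $g=F_{n+1}$, where $n\in\mathbb Z$. If $v$ belongs to the corresponding set $B$, then $t\mapsto F_t(v)$ has a zero in $(n,n+1]$. This happens for at most $M-1$ values of $n$. Chaining the inequalities and using \eqref{eq:D}, we obtain
\begin{equation}\label{eq:chain}
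N(F_p)\le N(F_q)+(M-1)D\qquad\text{for all integers }p<q\,.
\end{equation}

As $n\to+\infty$, the functions $h_n=a_M^{-1}\la_{k_M}^{-n}F_n$ converge to $f=f_{k_M}$ in $C^1$ on each closed edge. Surround the zeroes of $f$ by disjoint closed intervals, one-sided at the boundary vertices, which avoid $V_i$ and on which $f'\neq0$. For large $n$, the function $h_n$ has no zero outside these intervals and is strictly monotone on each of them. It changes sign on the two-sided ones and vanishes at the boundary vertex on the others. Hence $N(F_n)=N(f_{k_M})$ for large $n$. The same argument, applied to $a_1^{-1}\la_{k_1}^{n}F_{-n}\to f_{k_1}$, gives $N(F_{-n})=N(f_{k_1})$ for large $n$.

Taking $(p,q)=(-n,0)$ and $(p,q)=(0,n)$ in \eqref{eq:chain}, we get
\[
N(f_{k_1})-(M-1)D\le N(F)\le N(f_{k_M})+(M-1)D\,.
\]
Now \eqref{eq:main} follows from Proposition \ref{prop:single}.
\end{proof}

\subsection{A single eigenfunction}\label{sec:single}\hfill
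\medskip

The two arguments below are classical. The lower bound rests on Picone's identity, and the upper bound is Courant's argument, as adapted to graphs in \cite{GSW}.

\begin{proof}[Proof of Proposition \ref{prop:single}]
Write $f=f_k$ and $N=N(f)$. The quadratic form of $H_W-\la_k$ is
\[
Q(\varphi)=\int_\Gamma\left(\varphi'^2+(W-\la_k)\varphi^2\right),
\]
defined on the continuous functions which are $H^1$ on each edge and vanish on $V_b$.

Suppose that $N<k-1$. Then some non-zero $\varphi$ in the span of $f_1,\dots,f_{k-1}$ vanishes at all the zeroes of $f$, and $Q(\varphi)<0$ because $\la_{k-1}<\la_k$. On the other hand, away from the vertices and the zeroes of $f$,
\[
\varphi'^2+(W-\la_k)\varphi^2=\Big(\varphi'-\frac{\varphi f'}{f}\Big)^2+\Big(\frac{\varphi^2f'}{f}\Big)'\,.
\]
The last term integrates to zero over $\Gamma$. Indeed, $\varphi^2f'/f$ tends to $0$ at the zeroes of $f$, which are simple, and its contributions at an inner vertex cancel by \eqref{eq:K}. So $Q(\varphi)\ge0$, a contradiction.

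Next, cut $\Gamma$ at the $N$ zeroes of $f$ inside the edges. The resulting graph has $|V|+2N$ vertices and $|E|+N$ edges. It therefore has $\nu\ge|V|-|E|+N=N+1-\beta$ connected components. The restrictions of $f$ to these components, extended by zero, span a space of dimension $\nu$ on which $Q=0$, by integration by parts. The min-max principle gives $\la_\nu\le\la_k$. Since $\la_k$ is simple, $\nu\le k$, and so $N\le k-1+\beta$.
\end{proof}

\begin{remark}
Suppose that the condition $u=0$ is replaced by $u'=0$ at some boundary vertices. In Lemma \ref{lem:step}, a path still cannot end in $V_b$, because \eqref{eq:climb} gives both $u\ne0$ and $u'\ne0$ at its end. An eigenfunction cannot vanish at a Neumann vertex, as it would then vanish on an edge, so these vertices play no role in the limits of Section \ref{sec:global}. In the last proof, the domain of $Q$ has no constraint at a Neumann vertex, and the boundary terms there vanish because $f'=0$. The rest is unchanged, and \eqref{eq:main} holds in this setting too.
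\end{remark}

\begin{thebibliography}{99}

\bibitem{Ang} S. Angenent, \emph{The zero set of a solution of a parabolic equation}, J. Reine Angew. Math. \textbf{390} (1988), 79--96.

\bibitem{BanCha} R. Band and P. Charron, \emph{Sturm-Hurwitz theorem for quantum graphs}, arXiv:2310.03877 (2023).

\bibitem{BerHel} P. B\'erard and B. Helffer, \emph{Sturm's theorem on zeros of linear combinations of eigenfunctions}, Expo. Math. \textbf{38} (2020), 27--50.

\bibitem{Ber} G. Berkolaiko, \emph{A lower bound for nodal count on discrete and metric graphs}, Comm. Math. Phys. \textbf{278} (2008), 803--819.

\bibitem{BerKuc} G. Berkolaiko and P. Kuchment, \emph{Introduction to Quantum Graphs}, Math. Surveys Monogr. 186, Amer. Math. Soc., 2013.

\bibitem{GSW} S. Gnutzmann, U. Smilansky and J. Weber, \emph{Nodal counting on quantum graphs}, Waves Random Media \textbf{14} (2004), S61--S73.

\bibitem{Lio} J. Liouville, \emph{D\'emonstration d'un th\'eor\`eme d\^u \`a M. Sturm et relatif \`a une classe de fonctions transcendantes}, J. Math. Pures Appl. \textbf{1} (1836), 269--277.

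\bibitem{PokPryObe} Yu. V. Pokornyi, V. L. Pryadiev and A. Al-Obeid, \emph{Oscillation properties of the spectrum of a boundary value problem on a graph}, Math. Notes \textbf{60} (1996), 351--353.

\bibitem{Sch} P. Schapotschnikow, \emph{Eigenvalue and nodal properties on quantum graph trees}, Waves Random Complex Media \textbf{16} (2006), 167--178.

\bibitem{Stu1} C. Sturm, \emph{M\'emoire sur les \'equations diff\'erentielles lin\'eaires du second ordre}, J. Math. Pures Appl. \textbf{1} (1836), 106--186.

\bibitem{Stu2} C. Sturm, \emph{M\'emoire sur une classe d'\'equations \`a diff\'erences partielles}, J. Math. Pures Appl. \textbf{1} (1836), 373--444.

\end{thebibliography}

\end{document}
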